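\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\Ra}{\mathrm{Ra}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Real}{Re}

\theoremstyle{plain}
\newtheorem*{mta}{Theorem A}
\newtheorem*{mtb}{Theorem B}
\newtheorem*{mtc}{Theorem C}
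\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Unbounded heat transport in 3D primitive equations driven by a weak random force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the 3D primitive equations heated from below and perturbed by a white noise in the temperature equation. The noise may be finite-dimensional, with a power that is negligible compared with the conductive heat flux. We prove that, at any fixed Prandtl number, the Nusselt number of every weak solution tends to infinity with the Rayleigh number. In a basin with no-slip side walls, it is bounded below by $c\log\Ra$ if the walls are insulating, and by a power of $\Ra$ if they are conducting. With a weak linear friction, a power law holds for both types of walls and in the periodic layer. The bounds apply in particular to all stationary solutions.

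The proof uses only the energy inequality and the weak form of the equations. The latter is tested against a decaying solution of the dual linearized system, built from the Rayleigh--Taylor instability of a single fluid column with a rough profile.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

The {\it 3D primitive equations} (PEs) are the basic model for large-scale flows in the ocean and the atmosphere. Their mathematical theory goes back to Lions, Temam, and Wang~\cite{LTW92}, and global strong solutions were constructed by Cao and Titi~\cite{CT07} and by Kukavica and Ziane~\cite{KZ07}. We study these equations in a layer $\OO=M\times(0,1)$ heated from below:
\begin{gather}
\p_tv+\e L_1v+v\cdot\nabla v+w\,\p_zv+fv^\bot+\alpha v+\nabla p=0,\label{0.1}\\
\p_zp=\te,\qquad \diver v+\p_zw=0,\label{0.2}\\
\p_t\te+\e L_2\te+v\cdot\nabla\te+w\,\p_z\te=\sqrt\e\,\p_tW.\label{0.3}
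\end{gather}
Here $v$ and $w$ are the horizontal and vertical velocities, $\te$ is the temperature, and $p$ is the pressure. The operators $\nabla$, $\diver$, $\Delta$ act in the horizontal variable $x\in M$, and
$$
L_i=-\nu_i\Delta-\mu_i\p_{zz},\qquad i=1,2.
$$
The numbers $\nu_i,\mu_i>0$ and the Coriolis parameter $f\in\R$ are arbitrary and fixed. The friction coefficient $\alpha\in[0,1]$ may be zero. The equations are written in free-fall units, so that the {\it Rayleigh number} is $\Ra=\e^{-2}$, while the Prandtl numbers $\nu_1/\nu_2$ and $\mu_1/\mu_2$ do not change as $\e\to0$.

The top and the bottom are stress-free and kept at given temperatures:
\begin{equation}\label{0.4}
w=0,\quad\p_zv=0,\quad\te=1-z\qquad\text{for $z=0,1$}.
\end{equation}
On the side we impose one of the following conditions.
\begin{itemize}
\item[\bf(I)] {\it Insulating walls}: $M\subset\R^2$ is a smooth bounded domain, and $v=0$, $\p_n\te=0$ on $\p M\times(0,1)$.
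\item[\bf(C)] {\it Conducting walls}: $M$ is as above, and $v=0$, $\te=1-z$ on $\p M\times(0,1)$.
\item[\bf(P)] {\it Periodic layer}: $M=\T^2$.
\end{itemize}

The ergodic theory of randomly forced PEs is now well developed at fixed viscosity. Glatt-Holtz, Kukavica, Vicol, and Ziane~\cite{GKVZ14} constructed stationary measures. Boulvard, Gao, and Nersesyan~\cite{BGN23} proved exponential mixing for a bounded noise acting on ten modes of the temperature. Gao and Kuksin~\cite{GK26} treated bounded noises correlated in time, and Lin, Liu, and Lu~\cite{LLL26} treated a degenerate white noise. These results provide a statistical equilibrium, but they do not tell whether it becomes turbulent when the viscosity is small. For convection, the standard test is the {\it Nusselt number}, the ratio of the total heat flux to the conductive one:
\begin{equation}\label{0.5}
\Nu=\liminf_{T\to\infty}\Nu_T,\qquad
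\Nu_T=1+\frac1{\e\mu_2|M|\,T}\,\E\int_0^T\!\!\int_\OO w\,\te\dd x\dd z\dd t .
\end{equation}
Without noise, $v=0$, $\te=1-z$ is a solution with $\Nu=1$ for every $\Ra$. Any diverging lower bound must therefore use the instability of such states.

We assume that $W$ is a Wiener process in $L^2(\OO)$ with covariance operator $Q$. Let $P_\e$ be the spectral projection onto the interval $[0,\e^{-2}]$ for the operator $-\Delta-\p_{zz}$, taken with the homogeneous version of the boundary conditions for $\te$. Our hypothesis is that, for some fixed $\delta\in(0,1)$ and $Q_0>0$,
\begin{equation}\label{0.6}
\Tr Q\le Q_0,\qquad Q\ge\e^{4-\delta}P_\e .
\end{equation}
Two examples should be kept in mind.
\begin{itemize}
\item $Q=b\,(-\Delta-\p_{zz})^{-r}$ with any $b>0$ and $\frac32<r<2$. On the diffusive time scale, this noise does not depend on $\Ra$.
\item $Q=\e^{4-\delta}P_\e$. This noise is smooth in space and finite-dimensional. By the Weyl law, its power $\e\Tr Q$ is $O(\e^{2-\delta})$, whereas the conductive flux is of order $\e$.
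\end{itemize}
In the theorems below, \eqref{0.6} is assumed, and solutions are understood in the sense of Definition~\ref{D:1.1}. The constants $c>0$ and $\Ra_0$ depend only on $M,f,\nu_i,\mu_i,\delta,Q_0$, and $\kappa>0$ is an absolute constant.

\begin{mta}
In case {\rm(I)}, for $\Ra\ge\Ra_0$ and any $\alpha\in[0,1]$, every weak solution of \eqref{0.1}--\eqref{0.4} satisfies
$$
\Nu\ge c\log\Ra .
$$
\end{mta}

\begin{mtb}
In case {\rm(C)}, for $\Ra\ge\Ra_0$ and any $\alpha\in[0,1]$, every weak solution satisfies
$$
\Nu\ge c\,\Ra^{\kappa\delta}.
$$
\end{mtb}

Neither theorem needs friction. If a friction slightly stronger than the viscous damping of the large scales is present, the walls play no role.

\begin{mtc}
Let $\e^{1-\delta}\le\alpha\le1$. In each of the cases {\rm(I), (C), (P)}, for $\Ra\ge\Ra_0$, every weak solution satisfies $\Nu\ge c\,\Ra^{\kappa\delta}$.
\end{mtc}

There is no restriction on the initial state, and no uniqueness or ergodicity is assumed. For a stationary solution, $\Nu_T$ does not depend on $T$. Thus no statistical equilibrium can have a heat flux comparable to the conductive one at large $\Ra$.

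Most of the rigorous theory of the Nusselt number concerns {\it upper} bounds for the Boussinesq system; see Howard~\cite{How63}, Doering and Constantin~\cite{DC96}, and Choffrut, Nobili, and Otto~\cite{CNO16}. F\"oldes, Glatt-Holtz, Richards, and Whitehead~\cite{FGRW16} proved ergodicity and an upper bound in the presence of noise; see also~\cite{FS25}. The idea that instability forces a large heat flux is due to Malkus~\cite{Mal54}. The closest work known to us is the recent preprint of F\"oldes and Park~\cite{FP26} on a lower bound for stochastically forced Rayleigh--B\'enard convection. We have not had access to its full text, so we do not compare hypotheses or rates. For the PEs, we know of no earlier diverging lower bound. The question is analogous to that of weak anomalous dissipation for the stochastic Navier--Stokes system~\cite{BCPW19}: one has to exclude the laminar scaling for all stationary states.

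The main difficulty at finite Prandtl number is inertia. A bound on $\Nu$ controls only the mean square of the gradient of the solution. The flow may then be large and rough, and its shear may suppress convection. We overcome this in three steps.

First, we find fluid columns in which the velocity is small in $L^2(0,1)$ and the temperature has an unstable layer. They lie close to the side wall, where the no-slip condition and the energy bound can be combined as in Kato's work~\cite{Kat84}. The shear in these columns is not small.

Second, we show that such a column is linearly unstable, with a growth rate proportional to the horizontal wave number. This feature of the hydrostatic approximation is known for smooth shear profiles from the works of Renardy~\cite{Ren09}, Han-Kwan and Nguyen~\cite{HN16}, and Bianchini, Coti Zelati, and Ertzbischoff~\cite{BCE24}. We need a quantitative version for $H^1$ profiles, in which the smallness condition on the velocity does not involve the $H^1$-norm of the profile. At wave numbers close to $\e^{-1}$, the instability develops before the column has time to change.

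Third, we test the nonlinear equations against a decaying solution of the dual linearized system. Duality is used for a qualitative purpose in~\cite[Section~3]{BGN23}. Here it shows that a small dissipation would make a Gaussian functional of the future noise almost equal to a functional of the past, which is very unlikely. The principle that a causal system cannot anticipate the noise entering its unstable modes is familiar in control theory; see, e.g.,~\cite{NE04}.

Let us state the limits of these results. The exponent $\kappa$ is small, and the bounds are far from the conjectured power laws. The noise has to reach the viscous scale with at least the amplitude in~\eqref{0.6}, so a fixed finite set of Fourier modes, as in~\cite{BGN23}, is not covered. The periodic layer without friction remains open. Finally, the hydrostatic structure is essential, and we claim nothing for the Boussinesq system.

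The paper is organized as follows. Section~\ref{S:1} introduces weak solutions and states a result on the slow variation of a typical column. The dual linearized system is studied in Section~\ref{S:2}. In Section~\ref{S:3}, we prove that unstable columns are rare when the dissipation is small. In Section~\ref{S:4}, we show that they are frequent under the same assumption, and deduce Theorems~A--C. Section~\ref{S:5} contains the proof of the result stated in Section~\ref{S:1}.

\subsubsection*{Notation}

\noindent
$\|\cdot\|$ and $\|\cdot\|_1$ are the norms of $L^2(\OO)$ and $H^1(\OO)$, and $\lag a,b\rag=\int_\OO a\cdot b$. This pairing is bilinear also for complex functions.

\smallskip\noindent
$L^p_z$ and $H^j_z$ are the Lebesgue and Sobolev spaces on $(0,1)$, and a prime denotes $\p_z$. We write $\nabla_3=(\nabla,\p_z)$ and $\bar v=\int_0^1v\dd z$.

\smallskip\noindent
$\avg_Xg$ is the mean value of $g$ over a set $X$.

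\smallskip\noindent
$a\lesssim b$ means that $a\le Cb$, where $C$ depends only on $M,f,\nu_i,\mu_i,\delta,Q_0$. The letter $n$ denotes {\it absolute} constants that may change from line to line. The symbol $o(1)$ refers to the limit $\e\to0$ and is uniform in $\alpha$, $Q$, the solution, and the choices of $T$ and $S$ made below.

\section{Preliminaries on primitive equations}\label{S:1}

We set $u=(v,\te)$ and $\vt=\te-(1-z)$. Let $V=V_1\times V_2$, where
\begin{align*}
V_1&=\{v\in H^1(\OO,\R^2):\ \diver\bar v=0,\ v=0\text{ on }\p M\times(0,1)\},\\
V_2&=\{\vt\in H^1(\OO):\ \vt=0\text{ for }z=0,1,\text{ and on the side in case (C)}\}.
\end{align*}
For $v\in V_1$, the function $w=w(v)=-\int_0^z\diver v$ vanishes at $z=0,1$, and $\|w\|_{L^\infty_z}\le\|\diver v\|_{L^2_z}$. Let us introduce the density
$$
e(t,x)=1+\int_0^1\left(|u|^2+|\nabla_3u|^2\right)\dd z .
$$
Since $H^1_z\subset L^\infty_z$, the nonlinear term $N(u)=v\cdot\nabla u+w\,\p_zu$ satisfies
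\begin{equation}\label{1.1}
\|N(u)(t,x,\cdot)\|_{L^2_z}\lesssim e(t,x).
\end{equation}
Let $\mathcal T$ be the closure of the smooth elements of $V$ in $V\cap C(\overline M,L^2_z)$. For $\varphi=(\varphi_1,\varphi_2)\in\mathcal T$, we write
$$
a(u,\varphi)=\nu_1\lag\nabla v,\nabla\varphi_1\rag+\mu_1\lag\p_zv,\p_z\varphi_1\rag+\nu_2\lag\nabla\te,\nabla\varphi_2\rag+\mu_2\lag\p_z\te,\p_z\varphi_2\rag .
$$

\begin{definition}\label{D:1.1}
A {\it weak solution} is an adapted process $u$, defined on a filtered probability space carrying an $\{\FF_t\}$-Wiener process $W$ with covariance $Q$, that has the following properties.
\begin{itemize}
\item[(a)] The paths of $\tilde u=(v,\vt)$ are weakly continuous in $L^2$. Moreover, $\E\|\tilde u(0)\|^2$ and $\E\int_0^T\|\tilde u\|_V^2\dd t$ are finite for all $T$.
\item[(b)] Almost surely, for all $0\le s<t$ and $\varphi\in C^1([s,t],\mathcal T)$,
\begin{align}
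\lag u,\varphi\rag\big|_s^t=\int_s^t\Big(&\lag u,\p_t\varphi\rag-\lag N(u),\varphi\rag-\lag fv^\bot+\alpha v,\varphi_1\rag\nonumber\\
&+\lag\te,w(\varphi_1)\rag-\e\,a(u,\varphi)\Big)\dd r+\sqrt\e\int_s^t\lag\varphi_2,\mathrm dW\rag,\label{1.2}
\end{align}
where the last integral is defined pathwise by integration by parts.
\item[(c)] For all $T>0$,
\begin{multline*}
\tfrac12\E\|\tilde u(T)\|^2+\E\int_0^T\big(\e\,a(\tilde u,\tilde u)+\alpha\|v\|^2\big)\dd t\\
\le\tfrac12\E\|\tilde u(0)\|^2+2\,\E\int_0^T\lag w,\te\rag\dd t+\tfrac12\e T\Tr Q .
\end{multline*}
\end{itemize}
\end{definition}

Property (c) is the usual energy inequality; note that $\lag w,\te\rag=\lag w,\vt\rag$, because $\int_Mw\dd x=0$. Solutions of this kind are obtained from any initial state of finite energy by the standard compactness method; cf.~\cite{FG95,GTW14}. The construction is not used below.

The normalized mean dissipation is
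$$
\DD_T=1+\frac1T\,\E\int_0^T\Big(\|\nabla_3v\|^2+\|\nabla_3\vt\|^2+\frac\alpha\e\|v\|^2\Big)\dd t .
$$
Dividing (c) by $\e T$, we find $c_1,C_1>0$ such that
\begin{equation}\label{1.3}
\Nu\ge c_1\liminf_{T\to\infty}\DD_T-C_1 .
\end{equation}
Hence it suffices to bound $\DD_T$ from below for $T\ge1$. In case (P), we always assume that $\alpha\ge\e^{1-\delta}$. Then, in all three cases, the Poincar\'e inequality gives
\begin{equation}\label{1.4}
\frac1T\,\E\int_0^T\!\!\int_Me\dd x\dd t\lesssim\DD_T .
\end{equation}

We fix the parameters
\begin{equation}\label{1.5}
\beta=\delta/40,\qquad\rho=\tau=\e^{1-\beta},\qquad\La=\e^{-\gamma},\qquad A=\La^{302},
\end{equation}
where $\gamma=4\kappa\delta$. Only finitely many powers $\La^n$ occur in the paper, all with absolute exponents. We choose the absolute constant $\kappa$ so small that each of them is at most $\e^{-\beta/2}$. From now on, $\e$ is sufficiently small.

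Let us describe a {\it random column}. Take $T\ge1$ and an open set $S\subset M$ such that
\begin{equation}\label{1.6}
|S|\ge\La^{-300},\qquad\dist(S,\p M)\ge\La^{-300}.
\end{equation}
Let $(t_0,x_0)$ be uniformly distributed in $(0,T-\tau)\times S$ and independent of everything else. We denote by $\hat{\mathbb P}$ and $\hat\E$ the probability and expectation on the product space. Let $I=(t_0,t_0+\tau)$, and let $B\subset M$ be the disc of radius $\rho$ centred at $x_0$. We fix a smooth probability density $\eta$ supported in the unit disc and set
$$
[g](t,z)=\rho^{-2}\int\eta\Big(\frac{x-x_0}\rho\Big)g(t,x,z)\dd x,\qquad(U,\Theta)=[u](t_0).
$$
The pair $(U,\Theta)$, a function of $z$ only, is the {\it profile} of the column. For given $(t_0,x_0)$, it is $\FF_{t_0}$-measurable.

Let $S^\rho$ be the $\rho$-neighbourhood of $S$. By Fubini's theorem, any random function $g(t,x)\ge0$ satisfies
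\begin{multline}\label{1.7}
\hat\E\Big(\avg_Bg(t_0)+\avg_Bg(t_0+\tau)+\avg_{I\times B}g\Big)\\
\lesssim\frac1{|S|\,T}\,\E\int_0^T\!\!\int_{S^\rho}g\dd x\dd t .
\end{multline}
The following result is proved in Section~\ref{S:5}.

\begin{proposition}\label{P:1.2}
Assume that $\DD_T\le\La$. Then, with $\hat{\mathbb P}$-probability $1-o(1)$,
\begin{gather}
\avg_Be(t_0)+\avg_Be(t_0+\tau)+\avg_{I\times B}e\le A,\label{1.8}\\
\avg_{I\times B}\|u-(U,\Theta)\|^2_{L^2_z}\le\La^n\e^{2-6\beta}.\label{1.9}
\end{gather}
\end{proposition}

\section{Instability of the linearized system}\label{S:2}

\subsection{Unstable profiles and the result}

For a real function $\Theta\in L^2_z$, let
$$
\sigma(\Theta)=\sup\Big\{2\int_0^1\Theta\,\phi\,\phi'\dd z:\ \phi\in H^1_0(0,1),\ \|\phi'\|_{L^2_z}=1\Big\}.
$$
If $\Theta\in H^1_z$, the expression in braces equals $-\int\Theta'\phi^2$. When $\sigma(\Theta)$ is positive, its square root is the Rayleigh--Taylor growth rate per unit horizontal wave number for a fluid at rest. Clearly,
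\begin{equation}\label{2.1}
|\sigma(\Theta)-\sigma(\tilde\Theta)|\le2\|\Theta-\tilde\Theta\|_{L^2_z}.
\end{equation}

\begin{definition}\label{D:2.1}
A profile $(U,\Theta)\in H^1_z$ is {\it unstable} if
$$
\|U\|_{L^2_z}\le\La^{-100},\qquad\|\Theta\|_{L^4_z}\le\La,\qquad\sigma(\Theta)\ge\La^{-2}.
$$
\end{definition}

Let $D_i=\p_t+U\cdot\nabla+\e\nu_i\Delta$. We consider the system
\begin{equation}\label{2.2}
\begin{aligned}
R_1(\Psi,\Phi)&:=\p_z(D_1\p_z\Psi)+U'\cdot\nabla\p_z\Psi+\Theta'\Phi=0,\\
R_2(\Psi,\Phi)&:=D_2\Phi-\Delta\Psi=0,
\end{aligned}
\end{equation}
for $t\ge0$, $x\in\R^2$, and $z\in(0,1)$, with $\Psi=\Phi=0$ at $z=0,1$. As we shall see in Section~\ref{S:3}, it is dual to the linearization of the PEs around $(U,\Theta)$, with the rotation, the friction, and the vertical dissipation left out. Growth for the linearized system corresponds to decay for~\eqref{2.2}.

\begin{proposition}\label{P:2.2}
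There is an absolute constant $n_1\ge1$ with the following property. Let $(U,\Theta)$ be an unstable profile, let $k\ge1$, and assume that
\begin{equation}\label{2.3}
\|U\|_{H^1_z}+\|\Theta\|_{H^1_z}\le A,\qquad\e kA\le\La^{-100}.
\end{equation}
Then \eqref{2.2} has a complex solution $(\Psi,\Phi)$ that is smooth in $(t,x)$ and depends on $(U,\Theta)$ in a Borel way. For any $m\ge1$ and $j,l\le2$,
\begin{multline}\label{2.4}
k\|\p_t^j\nabla^l\Psi(t,x)\|_{H^2_z}+\|\p_t^j\nabla^l\Phi(t,x)\|_{H^1_z}\\
\le C_mA^{n_1}k^{j+l}\exp\Big(-\frac{kt}{4\La}\Big)\big(1+A^{-n_1}k|x|\big)^{-m},
\end{multline}
where $C_m$ depends only on $m,\nu_1,\nu_2$. Moreover,
\begin{equation}\label{2.5}
\|\Phi(t)\|_{L^2(\R^2\times(0,1))}\ge A^{-n_1}k^{-1}\qquad\text{for }0\le t\le A^{-n_1}k^{-1}.
\end{equation}
\end{proposition}

The smallness required of $U$ in Definition~\ref{D:2.1} is measured by $\La$ and not by the bound on the shear. This is what allows us to work near a wall, where $U$ decreases at the same rate as the bound on $U'$ deteriorates.

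\subsection{Proof of Proposition \ref{P:2.2}}

{\it Step~1. The fluid at rest.} Let $L^p_0$ be the space of complex functions in $L^p_z$ with zero mean, and write $|\cdot|_p$ for the norm of $L^p_z$. Let $\Pi h=h-\int_0^1h$ and $Jh(z)=\int_0^zh$. We define an operator on $L^2_0$ by
$$
\KK h=\Pi J(\Theta'Jh)=\Pi\big(\Theta\,Jh-J(\Theta h)\big).
$$
The first formula gives $\int(\KK h)\tilde h=-\int\Theta'\,Jh\,J\tilde h$ for $h,\tilde h\in L^2_0$, so $\KK$ is self-adjoint. The second formula shows that its Hilbert--Schmidt norm is at most $2\La$ and that
\begin{equation}\label{2.6}
|\KK h|_4\le4\La|h|_2 .
\end{equation}
The largest eigenvalue of $\KK$ is $\lambda^2:=\sigma(\Theta)\in[\La^{-2},2\La]$. Let $g$ be a corresponding real eigenfunction with $|g|_2=1$. Then $|g|_4\le4\La^3$ and $|g'|_2\le\La^2A$. Since $|Jg|_\infty\le1$, we have
$$
\La^{-2}\le2\int\Theta\,g\,Jg\le2\La|Jg|_4\le2\La|Jg|_2^{1/2},
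$$
and therefore
\begin{equation}\label{2.7}
|Jg|_2\ge\La^{-6}/4 .
\end{equation}

By the Hilbert--Schmidt bound, at most $2^{10}\La^6$ eigenvalues exceed $\lambda^2/16$. Hence there is $b\in[\lambda/2,3\lambda/4]$ whose distance from the square root of every positive eigenvalue is $\gtrsim\La^{-7}$. Let $\Gamma$ be the positively oriented circle with centre $\lambda$ that passes through $b$. On and inside $\Gamma$,
$$
\Real\zeta\ge(2\La)^{-1},\qquad|\zeta|\le3\La .
$$
Let $\zeta\in\Gamma$. For an eigenvalue $s^2>0$, we have $|\zeta^2-s^2|\ge|b-s|\Real\zeta$. For an eigenvalue $-s^2\le0$, we have $|\zeta^2+s^2|\ge(\Real\zeta)^2$. Thus $(\zeta^2-\KK)^{-1}$ has norm $\lesssim\La^8$ in $L^2_0$. By \eqref{2.6}, the operator
$$
\RR=(1-\zeta^{-2}\KK)^{-1}=1+\KK(\zeta^2-\KK)^{-1}
$$
has norm $\lesssim\La^9$ in $L^4_0$.

The choices of $g$ and $b$ can be made Borel. For $g$, normalize the first non-zero projection of the functions $\cos j\pi z$, $j\ge1$, onto the top eigenspace. For $b$, take the smallest admissible value.

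\smallskip
{\it Step~2. The resolvent problem with shear.} Let $\xi\in\mathbb C^2$ lie within distance $r_0=\La^{-100}A^{-1}$ of the real annulus $\{1\le|\xi|\le2\}$. We set $\omega=(\xi_1^2+\xi_2^2)^{1/2}$ and
$$
q_j(z)=\zeta+\e\nu_jk\omega-i\,U(z)\cdot\xi/\omega,\qquad j=1,2 .
$$
The imaginary part of $\xi/\omega$ is $O(r_0)$, and $|U|_\infty\lesssim A$. It follows that
\begin{equation}\label{2.8}
\Real q_j\ge(4\La)^{-1}\qquad\text{for $\zeta$ on or inside $\Gamma$}.
\end{equation}
Furthermore, $|q_j-\zeta|_2\lesssim\La^{-100}$. Interpolating between $L^2$ and $L^\infty$, we get
\begin{equation}\label{2.9}
|q_1^{-2}-\zeta^{-2}|_4+|q_2^{-1}-\zeta^{-1}|_4\lesssim\La^{-47}.
\end{equation}
As $q_1-q_2=\e(\nu_1-\nu_2)k\omega$, we also have $|q_1/q_2-1|_\infty\lesssim\La^{-99}A^{-1}$.

For $\zeta\in\Gamma$, we look for $\psi\in H^1_0(0,1)$ such that
\begin{equation}\label{2.10}
-(q_1^2\psi')'+\Theta'\,\frac{q_1}{q_2}\,\psi=-g'.
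\end{equation}
Let us define
$$
\GG h=q_1^{-2}\Big(h-\frac{\int q_1^{-2}h}{\int q_1^{-2}}\Big),\qquad
\EE h=\Pi J\Big(\Theta'\Big(\frac{q_1}{q_2}-1\Big)Jh\Big).
$$
By \eqref{2.9}, $|\int q_1^{-2}|\gtrsim\La^{-2}$. For $h\in L^4_0$, we have $\GG h\in L^2_0$ and $\Pi(q_1^2\GG h)=h$. Consequently, $\psi=J\GG h$ solves \eqref{2.10} if
\begin{equation}\label{2.11}
h-(\KK+\EE)\GG h=g .
\end{equation}
Using \eqref{2.9} and the equality $\int q_1^{-2}h=\int(q_1^{-2}-\zeta^{-2})h$, we obtain
$$
|\GG h-\zeta^{-2}h|_2\lesssim\La^{-43}|h|_4,\qquad|\GG h|_2\lesssim\La^2|h|_4,\qquad|\EE h|_4\lesssim\La^{-99}|h|_2 .
$$
Together with \eqref{2.6}, this shows that $(\KK+\EE)\GG-\zeta^{-2}\KK$ has norm $\lesssim\La^{-42}$ in $L^4_0$. Since $\RR$ has norm $\lesssim\La^9$, Eq.~\eqref{2.11} is solved by a Neumann series, and $|h-\RR g|_4\lesssim\La^{-21}$. We have $\zeta^{-2}\RR g=g/(\zeta^2-\lambda^2)$, whence
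\begin{equation}\label{2.12}
\Big|\psi'-\frac g{\zeta^2-\lambda^2}\Big|_2\lesssim\La^{-19},\qquad
\Big|\frac\psi{q_2}-\frac{Jg}{\zeta(\zeta^2-\lambda^2)}\Big|_2\lesssim\La^{-18}.
\end{equation}

Integrating \eqref{2.10}, we get $q_1^2\psi'=g+J(\Theta'q_1q_2^{-1}\psi)+\mathrm{const}$. The space $H^1_z$ is an algebra, $\|q_j\|_{H^1_z}\lesssim A$, and \eqref{2.8} holds. Therefore,
\begin{equation}\label{2.13}
\|\psi\|_{H^2_z}+\|\psi/q_2\|_{H^1_z}\le A^n .
\end{equation}
By construction, $\psi$ and $\psi/q_2$ are continuous in $\zeta\in\Gamma$ and holomorphic in $\xi$, with values in these spaces.

\smallskip
{\it Step~3. The wave packet.} Fix a non-zero function $\chi_0\in C_0^\infty(\{1<|\xi|<2\})$, and set
\begin{equation}\label{2.14}
(\Psi,\Phi)=\frac1{2\pi i}\int_{\R^2}\chi_0(\xi)\oint_\Gamma\exp(ik\xi\cdot x-k\omega\zeta t)\Big(\frac\psi{k\omega},\frac\psi{q_2}\Big)\dd\zeta\dd\xi .
\end{equation}
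The operator $D_j$ multiplies the exponential by $-k\omega q_j$. So the integrand satisfies $R_2=0$. Since $iU'\cdot\xi/\omega=-q_1'$, applying $R_1$ to the integrand gives the exponential times
$$
-(q_1\psi')'-q_1'\psi'+\Theta'\frac\psi{q_2}=\frac1{q_1}\Big(-(q_1^2\psi')'+\Theta'\frac{q_1}{q_2}\psi\Big)=-\frac{g'}{q_1}.
$$
By \eqref{2.8}, the last expression is holomorphic in $\zeta$ inside $\Gamma$, and the contour integral vanishes. Thus $(\Psi,\Phi)$ solves~\eqref{2.2}.

\smallskip
{\it Step~4. Estimates.} For complex $\xi$ as in Step~2, we have $\Real(\omega\zeta)\ge(4\La)^{-1}$. Remove the factor $\exp(ik\xi\cdot x)$ from the contour integral in \eqref{2.14}, and multiply its first component by $k$. By \eqref{2.13}, the result is holomorphic in $\xi$ and bounded by $A^n\exp(-kt/4\La)$. By the Cauchy estimates, each derivative in $\xi$ costs a factor $r_0^{-1}\le A^{101}$. Integrating by parts $m$ times in $\xi$, we arrive at \eqref{2.4}. Derivatives in $t$ and $x$ only bring down the factors $k\omega\zeta$ and $k\xi$.

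At $t=0$, inequality \eqref{2.12} and the residue theorem give
$$
\Big|\frac1{2\pi i}\oint_\Gamma\frac\psi{q_2}\dd\zeta-\frac{Jg}{2\lambda^2}\Big|_2\lesssim\La^{-17}.
$$
By \eqref{2.7}, $|Jg|_2/(2\lambda^2)\ge\La^{-7}/16$. The Plancherel theorem now implies that $\|\Phi(0)\|_{L^2}\gtrsim\La^{-7}k^{-1}$. On the other hand, \eqref{2.4} yields $\|\p_t\Phi(t)\|_{L^2}\le A^n$. This proves \eqref{2.5}, after increasing $n_1$ if necessary.\qed

\section{Instability of the nonlinear system}\label{S:3}

\subsection{A criterion}

The following theorem is the core of the paper. It does not use the boundary conditions on the side, except through Proposition~\ref{P:1.2}.

\begin{theorem}\label{T:3.1}
Assume that \eqref{0.6} holds. Let $u$ be a weak solution, let $T\ge1$ be such that $\DD_T\le\La$, and let $S$ satisfy \eqref{1.6}. Then
$$
\hat{\mathbb P}\{\text{the profile $(U,\Theta)$ is unstable}\}=o(1).
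$$
\end{theorem}

\subsection{Proof of Theorem \ref{T:3.1}}

{\it Step~1. The test function.} Let $\Omega_0$ be the event on which $(U,\Theta)$ is unstable and $\|U\|_{H^1_z}+\|\Theta\|_{H^1_z}\le A$. For given $(t_0,x_0)$, it belongs to $\FF_{t_0}$. Let $\Omega_1$ be the event on which \eqref{1.8} and \eqref{1.9} hold. On $\Omega_1$, the $H^1_z$-norm of the profile is $\lesssim A^{1/2}$. In view of Proposition~\ref{P:1.2}, it suffices to prove that $\hat{\mathbb P}(\Omega_0\cap\Omega_1)=o(1)$.

On $\Omega_0$, we apply Proposition~\ref{P:2.2} with
$$
k=\e^{-1}A^{-3n_1-2}.
$$
By the choice of $\kappa$, we have
\begin{equation}\label{3.1}
A^{-n_1}k\rho\ge\e^{-\beta/2},\qquad k\tau/\La\ge\e^{-\beta/2}.
\end{equation}
Let $\chi\in C_0^\infty(B)$ be a standard cut-off function that equals $1$ for $|x-x_0|\le\rho/2$. For $t\in I$, we set
$$
(\tilde\Psi,\tilde\Phi)(t,x)=\chi(x)\,(\Psi,\Phi)(t-t_0,x-x_0),\qquad\varphi=(\nabla\p_z\tilde\Psi,\tilde\Phi).
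$$
The vertical mean of $\varphi_1$ is zero, and $w(\varphi_1)=-\Delta\tilde\Psi$. Expanding $\tilde\Psi$ and $\tilde\Phi$ in sine series in $z$, we see that the real and imaginary parts of $\varphi$ are admissible in \eqref{1.2}.

Since $\rho^{-1}\le k$, inequality \eqref{2.4} gives
\begin{equation}\label{3.2}
\|\varphi(t,x)\|_{H^1_z}+k^{-1}\|\nabla\varphi(t,x)\|_{H^1_z}\le\La^n .
\end{equation}
The functions $\tilde R_j=R_j(\tilde\Psi,\tilde\Phi)$ vanish for $|x-x_0|<\rho/2$. Using \eqref{3.1} and \eqref{2.4} with $m$ large in terms of $\beta$, we obtain
\begin{equation}\label{3.3}
\|\tilde R_1(t,x)\|_{L^2_z}+\|\tilde R_2(t,x)\|_{L^2_z}+\|\varphi(t_0+\tau,x)\|_{L^2_z}\le\e^{10}
\end{equation}
for all $t\in I$ and $x\in B$.

\smallskip
{\it Step~2. The duality identity.} Let $y=(y_1,y_2)=u-(U,\Theta)$. Then $\p_zw=-\diver y_1$, and
$$
N(u)=U\cdot\nabla y+w\,(U',\Theta')+\big(y_1\cdot\nabla y+w\,\p_zy\big).
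$$
We insert this into \eqref{1.2} on the interval $I$. The functions $\varphi_1$ and $w(\varphi_1)$ are horizontal derivatives of functions supported in $B$, so they are orthogonal to any function of $z$. Integrating by parts, we get
\begin{equation}\label{3.4}
\lag y,\varphi\rag(t_0+\tau)=X+Y+\int_I(\ell_1+\ell_2)\dd t,
\end{equation}
where
\begin{align*}
X&=\lag y,\varphi\rag(t_0),\qquad Y=\sqrt\e\int_I\lag\tilde\Phi,\mathrm dW\rag,\\
\ell_1&=\lag y_1,D_1\varphi_1\rag+\lag y_2,D_2\tilde\Phi-\Delta\tilde\Psi\rag-\lag w,U'\cdot\varphi_1+\Theta'\tilde\Phi\rag,\\
\ell_2&=\lag y,y_1\cdot\nabla\varphi+w\,\p_z\varphi\rag-\lag fy_1^\bot+\alpha y_1,\varphi_1\rag\\
&\quad-\e\mu_1\lag\p_zv,\p_z\varphi_1\rag-\e\mu_2\lag\p_z\te,\p_z\tilde\Phi\rag .
\end{align*}
The operator $D_1$ commutes with $\nabla$, and $w$ vanishes at $z=0,1$. Hence
$$
\lag y_1,D_1\varphi_1\rag=\lag\p_zw,D_1\p_z\tilde\Psi\rag=-\lag w,\p_z(D_1\p_z\tilde\Psi)\rag,
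$$
and so
\begin{equation}\label{3.5}
\ell_1=-\lag w,\tilde R_1\rag+\lag y_2,\tilde R_2\rag .
\end{equation}

\smallskip
{\it Step~3. Estimate of the remainder.} We now work on $\Omega_0\cap\Omega_1$. By \eqref{1.8}, \eqref{3.3}, and \eqref{3.5}, both the left-hand side of \eqref{3.4} and $\int_I\ell_1\dd t$ are $O(\e^9)$. Using \eqref{3.2} and the bound $\|w\|_{L^\infty_z}\lesssim e^{1/2}$, we get
$$
|\ell_2|\le\La^n\int_B\Big(k\|y\|_{L^2_z}^2+e^{1/2}\|y\|_{L^2_z}+\e\,e^{1/2}\Big)\dd x .
$$
We integrate over $I$ and apply the Cauchy--Schwarz inequality, \eqref{1.8}, and \eqref{1.9}. Since $k\le\e^{-1}$, this gives
$$
\int_I|\ell_2|\dd t\le\La^n\tau\rho^2\big(\e^{1-6\beta}+\e^{1-3\beta}+\e\big)\le\La^n\e^{4-9\beta}.
$$
Thus
\begin{equation}\label{3.6}
|X+Y|\le\La^n\e^{4-9\beta}\qquad\text{on }\Omega_0\cap\Omega_1 .
\end{equation}

\smallskip
{\it Step~4. The contribution of the noise.} We condition on $(t_0,x_0)$ and $\FF_{t_0}$. On $\Omega_0$, the number $X$ and the function $\tilde\Phi$ are then deterministic. The real and imaginary parts of $Y$ are centred Gaussian variables. By \eqref{0.6}, the sum $s^2$ of their variances satisfies
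$$
s^2=\e\int_I\|Q^{1/2}\tilde\Phi\|^2\dd t\ge\e^{5-\delta}\int_I\|P_\e\tilde\Phi\|^2\dd t .
$$
Let $0\le t-t_0\le A^{-n_1}k^{-1}$. Inequalities \eqref{2.4}, \eqref{2.5}, and \eqref{3.1} imply that
$$
\|\tilde\Phi\|\ge\tfrac12A^{-n_1}k^{-1},\qquad\|\nabla_3\tilde\Phi\|\lesssim A^{2n_1}.
$$
The function $\tilde\Phi$ belongs to $H^1_0(\OO)$, and hence to the form domain of the operator defining $P_\e$. Therefore, by the choice of $k$,
$$
\|(1-P_\e)\tilde\Phi\|\le\e\|\nabla_3\tilde\Phi\|\lesssim\e A^{2n_1}=A^{-2}\cdot A^{-n_1}k^{-1}.
$$
It follows that $\|P_\e\tilde\Phi\|\ge\frac14A^{-n_1}k^{-1}$ for these values of $t$, and
$$
s^2\gtrsim\e^{5-\delta}A^{-3n_1}k^{-3}\ge\e^{8-\delta}.
$$

One of the two parts of $Y$ has variance at least $s^2/2$. So the conditional probability that $|X+Y|\le r$ is $\lesssim r/s$ for any $r>0$. Combining this with \eqref{3.6} and recalling that $\delta=40\beta$, we conclude that
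$$
\hat{\mathbb P}(\Omega_0\cap\Omega_1)\lesssim\La^n\e^{\delta/2-9\beta}=\La^n\e^{11\beta}=o(1).
$$
This completes the proof.\qed

\section{Unstable columns}\label{S:4}

We now prove Theorems~A--C. In each case we assume that $\DD_T$ is small for some $T\ge1$, and find a set $S$ for which Theorem~\ref{T:3.1} fails.

\subsection{Columns near the wall}

Let us consider cases (I) and (C). We set
$$
d=\La^{-250},\qquad S=\{x\in M:\ d<\dist(x,\p M)<2d\}.
$$
Then $|S|$ is comparable to $d$, condition \eqref{1.6} holds, and $S^\rho$ is contained in the strip $\Sigma=\{\dist(x,\p M)<3d\}$. For $x\in\Sigma$, let $\pi(x)$ be the nearest point of $\p M$. The {\it wall profile} of the random column is
$$
\Theta_*=[\te_*](t_0),\qquad\text{where }\te_*(t,x,z)=\te(t,\pi(x),z).
$$

\begin{lemma}\label{L:4.1}
If $\DD_T\le\La^{1/2}$, then with probability $1-o(1)$ we have
$$
\|U\|_{L^2_z}\le\La^{-100},\qquad\|\Theta-\Theta_*\|_{L^2_z}\le\La^{-100},\qquad\|\Theta\|_{L^4_z}\le\La .
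$$
Moreover,
\begin{equation}\label{4.1}
\hat\E H\lesssim\DD_T,\qquad\text{where }H=\int_0^1\frac{|\Theta_*(z)-1+z|^2}{z(1-z)}\dd z .
\end{equation}
\end{lemma}

\begin{proof}
The functions $v$ and $\te-\te_*$ vanish on the wall. Integrating along the normals to $\p M$, we get
$$
\int_\Sigma\Big(\|v\|^2_{L^2_z}+\|\te-\te_*\|^2_{L^2_z}\Big)\dd x\lesssim d^2\|u\|_1^2 .
$$
The trace operator from $H^1(\OO)$ to $L^4$ of the surface $\{\dist(x,\p M)=r\}\times(0,1)$ is bounded uniformly in small $r$. Hence
$$
\int_\Sigma\|\te\|^2_{L^4_z}\dd x\lesssim d\,\|u\|_1^2 .
$$
By the Jensen inequality, \eqref{1.4}, and \eqref{1.7},
$$
\hat\E\Big(\|U\|^2_{L^2_z}+\|\Theta-\Theta_*\|^2_{L^2_z}\Big)\lesssim d\,\DD_T,\qquad\hat\E\|\Theta\|^2_{L^4_z}\lesssim\DD_T .
$$
The first assertion follows from the Markov inequality.

For almost every $z$, we have $\|\vt\|^2_{L^2(\p M)}\lesssim\|\vt\|_{L^2(M)}\|\vt\|_{H^1(M)}$. As $\vt$ vanishes at $z=0,1$, the Cauchy--Schwarz and Hardy inequalities give
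$$
\int_{\p M}\int_0^1\frac{\vt^2}{z(1-z)}\lesssim\Big\|\frac\vt{z(1-z)}\Big\|\,\|\vt\|_1\lesssim\|\vt\|_1^2 .
$$
The integral over $\Sigma$ of a non-negative function of $\pi(x)$ is at most $Cd$ times its integral over $\p M$. Applying the Jensen inequality and \eqref{1.7} again, we obtain~\eqref{4.1}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $\DD_T\le\La^{1/2}$ for some $T\ge1$. In case (C), we have $\Theta_*=1-z$, so $\sigma(\Theta_*)=\pi^{-2}$. By Lemma~\ref{L:4.1} and \eqref{2.1}, the profile is unstable with probability $1-o(1)$. For small $\e$, this contradicts Theorem~\ref{T:3.1}. Thus $\DD_T>\La^{1/2}=\Ra^{\kappa\delta}$ for all $T\ge1$, and it remains to use~\eqref{1.3}.
\end{proof}

\begin{proof}[Proof of Theorem A]
In case (I), the wall profile is unknown and need not be continuous. We use \eqref{4.1} to show that it still has an unstable layer. Let $L=\log(\La/4)$, and let $\phi$ be the function that is symmetric about $z=1/2$ and satisfies
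$$
\phi(z)=\begin{cases}0&\text{for }0\le z\le\La^{-1},\\ L^{-1}\log(\La z)&\text{for }\La^{-1}\le z\le1/4,\\ 1&\text{for }1/4\le z\le1/2.\end{cases}
$$
Then $\int\phi^2\ge1/2$, $\int z(1-z)\phi'^2\le2/L$, and $\int\phi'^2\le\La$. By the Cauchy--Schwarz inequality,
$$
2\int\Theta_*\phi\phi'=\int\phi^2+2\int(\Theta_*-1+z)\phi\phi'\ge\frac12-2\Big(\frac{2H}L\Big)^{1/2}.
$$
Hence $\sigma(\Theta_*)\ge(4\La)^{-1}$ whenever $H\le L/128$.

Suppose that $\DD_T\le c_2L$ for some $T\ge1$. If the constant $c_2>0$ is small, then \eqref{4.1} implies that $H\le L/128$ with probability at least $1/2$. By Lemma~\ref{L:4.1} and \eqref{2.1}, the profile is unstable with probability at least $1/2-o(1)$. This contradicts Theorem~\ref{T:3.1}. Thus $\DD_T>c_2L\gtrsim\log\Ra$ for all $T\ge1$, and \eqref{1.3} completes the proof.
\end{proof}

\subsection{Columns in the interior}

\begin{proof}[Proof of Theorem C]
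Let $S$ be a fixed disc whose closure lies in $M$, and suppose that $\DD_T\le\La^{1/2}$ for some $T\ge1$. By \eqref{1.7} and the definition of $\DD_T$,
$$
\hat\E\|U\|^2_{L^2_z}\lesssim\frac\e\alpha\DD_T\le\e^\delta\La^{1/2},\qquad\hat\E\|\Theta\|^2_{H^1_z}\lesssim\La^{1/2}.
$$
So, with probability $1-o(1)$, we have $\|U\|_{L^2_z}\le\La^{-100}$ and $\|\Theta\|_{H^1_z}\le\La^{1/3}$. Since $\Theta(0)=1$ and $\Theta(1)=0$, the last bound implies that
$$
|\Theta(z)-1+z|\lesssim\La^{1/3}\min(z,1-z)^{1/2}.
$$
Let $\phi=\min(1,\La z,\La(1-z))$. Then $\int\phi'^2=2\La$, and
$$
2\int\Theta\phi\phi'=\int\phi^2+O(\La^{-1/6})\ge\frac12 .
$$
Hence $\sigma(\Theta)\ge(4\La)^{-1}$, and the profile is unstable with probability $1-o(1)$. This contradicts Theorem~\ref{T:3.1}, and we conclude as in the proof of Theorem~B.
\end{proof}

\section{Proof of Proposition \ref{P:1.2}}\label{S:5}

By \eqref{1.4}, \eqref{1.6}, and \eqref{1.7}, the expectation of the left-hand side of \eqref{1.8} is $\lesssim\La^{301}$. So \eqref{1.8} holds with probability $1-o(1)$. To prove \eqref{1.9}, we write
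$$
u-(U,\Theta)=\big(u-[u](t)\big)+\big(m(t)-m(t_0)\big)+\big([\bar v](t)-[\bar v](t_0),\,0\big),
$$
where $m=([v-\bar v],[\vt])$. We estimate the three terms separately. The barotropic velocity $\bar v$ requires a global argument, because it is the only component that feels the surface pressure.

\smallskip
{\it Step~1. Variation in space.} By the Poincar\'e inequality in $B$ and \eqref{1.8},
\begin{equation}\label{5.1}
\avg_{I\times B}\|u-[u]\|^2_{L^2_z}\lesssim\rho^2\avg_{I\times B}e\le A\,\e^{2-2\beta}.
\end{equation}

\smallskip
{\it Step~2. The baroclinic velocity and the temperature.} In \eqref{1.2}, we take test functions equal to $\eta((x-x_0)/\rho)$ times $\cos j\pi z$ in one of the velocity components, or times $\sin j\pi z$ in the temperature component, where $j\ge1$. They are admissible, since the cosines have zero mean. We see that $m$ is a mild solution of
$$
\p_tm=\e\,\mathrm{diag}(\mu_1,\mu_1,\mu_2)\,\p_{zz}m+F+\big(0,\sqrt\e\,\p_t[W]\big),
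$$
with Neumann conditions for the velocity and Dirichlet conditions for the temperature.

The function $F$ collects the local averages of the nonlinear term, the Coriolis and friction terms, the force $-\nabla\int_0^z\te$, and the horizontal dissipation. In the last of these, one derivative falls on $\eta$, which produces a factor $\e/\rho\le1$. Thus \eqref{1.1} gives
$$
\|F(t)\|_{L^2_z}\lesssim\avg_Be(t).
$$
The heat semigroup is a contraction in $L^2_z$. In time $s$, it moves an element of its form domain by at most $C\sqrt{\e s}$ times the $H^1_z$-norm of that element. The Duhamel formula therefore implies that, for $t\in I$,
$$
\|m(t)-m(t_0)\|_{L^2_z}\lesssim\sqrt{\e\tau}\,\big(\avg_Be(t_0)\big)^{1/2}+\tau\avg_{I\times B}e+\|Z(t)\|_{L^2_z},
$$
where $Z$ is the stochastic convolution started at time $t_0$. By the It\^o isometry, the Jensen inequality, and averaging in $x_0$,
$$
\hat\E\avg_I\|Z\|^2_{L^2_z}\lesssim\e\tau\,|S|^{-1}\Tr Q .
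$$
Using \eqref{1.8} and the Markov inequality, we find that, with probability $1-o(1)$,
\begin{equation}\label{5.2}
\avg_I\|m-m(t_0)\|^2_{L^2_z}\le\La^n\e^{2-2\beta}.
\end{equation}

\smallskip
{\it Step~3. The barotropic velocity.} Let $\mathcal A$ be the 2D Stokes operator in $M$, with the no-slip or periodic boundary condition, and let $\mathsf P$ be the Leray projection. Testing \eqref{1.2} against the eigenfunctions of $\mathcal A$, we obtain
\begin{equation}\label{5.3}
\bar v(t)=\mathrm e^{-\e\nu_1(t-t_0)\mathcal A}\bar v(t_0)-\int_{t_0}^t\mathrm e^{-\e\nu_1(t-s)\mathcal A}\mathsf PG(s)\dd s,
\end{equation}
where
$$
G=\overline{v\cdot\nabla v+(\diver v)\,v}+f\bar v^\bot+\alpha\bar v .
$$
Let $E(t)=\int_Me\dd x$ and $1/q=1/2+\beta$. The function $x\mapsto\|v(x,\cdot)\|_{L^2_z}$ has norm $\lesssim E^{1/2}$ in $H^1(M)$, and hence in $L^{1/\beta}(M)$. By the H\"older inequality,
$$
\|G(t)\|_{L^q(M)}\lesssim E(t).
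$$
Let $q^*$ be the conjugate exponent. For $s\lesssim1$ and a divergence-free $\phi\in L^2(M)$, the Gagliardo--Nirenberg inequality gives
$$
\|\mathrm e^{-s\mathcal A}\phi\|_{L^{q^*}}\lesssim\|\mathrm e^{-s\mathcal A}\phi\|_{L^2}^{1-2\beta}\|\mathrm e^{-s\mathcal A}\phi\|_{H^1}^{2\beta}\lesssim s^{-\beta}\|\phi\|_{L^2}.
$$
By duality, $\mathrm e^{-s\mathcal A}\mathsf P$ maps $L^q(M)$ to $L^2(M)$ with norm $\lesssim s^{-\beta}$. It follows from \eqref{5.3} that
$$
\|\bar v(t)-\bar v(t_0)\|_{L^2(M)}\lesssim\sqrt{\e\tau}\,E(t_0)^{1/2}+\int_{t_0}^t\big(\e(t-s)\big)^{-\beta}E(s)\dd s .
$$
Since $\beta<1/2$, the Young inequality for convolutions yields
$$
\avg_I\|\bar v-\bar v(t_0)\|^2_{L^2(M)}\lesssim\e\tau E(t_0)+\tau^2(\e\tau)^{-2\beta}\big(\avg_IE\big)^2 .
$$

By \eqref{1.4}, the event $\{E(t_0)+\avg_IE\le\La^2\}$ has probability $1-o(1)$. It does not depend on $x_0$, and on it the right-hand side above is $\lesssim\La^4\e^{2-6\beta}$. Furthermore, for any $h\in L^2(M)$, the mean value of $|[h]|^2$ over $x_0\in S$ is at most $C|S|^{-1}\|h\|^2_{L^2(M)}$. Applying the Markov inequality in $x_0$, we get
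\begin{equation}\label{5.4}
\avg_I\big|[\bar v]-[\bar v](t_0)\big|^2\le\La^n\e^{2-6\beta}
\end{equation}
with probability $1-o(1)$. Inequalities \eqref{5.1}, \eqref{5.2}, and \eqref{5.4} together prove~\eqref{1.9}.\qed

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{FGRW16}

\bibitem[BCPW19]{BCPW19}
J.~Bedrossian, M.~Coti Zelati, S.~Punshon-Smith, and F.~Weber.
A sufficient condition for the Kolmogorov 4/5 law for stationary martingale solutions to the 3D Navier--Stokes equations.
{\it Comm. Math. Phys.}, 367, 2019.

\bibitem[BCE24]{BCE24}
R.~Bianchini, M.~Coti Zelati, and L.~Ertzbischoff.
Ill-posedness of the hydrostatic Euler--Boussinesq equations and failure of hydrostatic limit.
arXiv:2403.17857.

\bibitem[BGN23]{BGN23}
P.-M.~Boulvard, P.~Gao, and V.~Nersesyan.
Controllability and ergodicity of 3D primitive equations driven by a finite-dimensional force.
{\it Arch. Ration. Mech. Anal.}, 247, 2023.

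\bibitem[CT07]{CT07}
C.~Cao and E.~S.~Titi.
Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics.
{\it Ann. of Math.}, 166, 2007.

\bibitem[CNO16]{CNO16}
A.~Choffrut, C.~Nobili, and F.~Otto.
Upper bounds on Nusselt number at finite Prandtl number.
{\it J. Differential Equations}, 260, 2016.

\bibitem[DC96]{DC96}
C.~R.~Doering and P.~Constantin.
Variational bounds on energy dissipation in incompressible flows. III. Convection.
{\it Phys. Rev. E}, 53, 1996.

\bibitem[FG95]{FG95}
F.~Flandoli and D.~Gatarek.
Martingale and stationary solutions for stochastic Navier--Stokes equations.
{\it Probab. Theory Related Fields}, 102, 1995.

\bibitem[FGRW16]{FGRW16}
J.~F\"oldes, N.~Glatt-Holtz, G.~Richards, and J.~P.~Whitehead.
Ergodicity in randomly forced Rayleigh--B\'enard convection.
{\it Nonlinearity}, 29, 2016.

\bibitem[FP26]{FP26}
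J.~F\"oldes and J.~H.~Park.
A lower bound on the Nusselt number in stochastically forced Rayleigh--B\'enard convection.
arXiv:2611.32984.

\bibitem[FS25]{FS25}
J.~F\"oldes and A.~Shirikyan.
Rayleigh--B\'enard convection with stochastic forcing localised near the bottom.
{\it J. Dynam. Differential Equations}, 37, 2025.

\bibitem[GK26]{GK26}
P.~Gao and S.~Kuksin.
Long-time behaviour of dynamical systems driven by bounded mixing noises.
arXiv:2607.05981.

\bibitem[GKVZ14]{GKVZ14}
N.~Glatt-Holtz, I.~Kukavica, V.~Vicol, and M.~Ziane.
Existence and regularity of invariant measures for the three dimensional stochastic primitive equations.
{\it J. Math. Phys.}, 55, 2014.

\bibitem[GTW14]{GTW14}
N.~Glatt-Holtz, R.~Temam, and C.~Wang.
Time discrete approximation of weak solutions for stochastic equations of geophysical fluid dynamics and applications.
arXiv:1404.2973.

\bibitem[HN16]{HN16}
D.~Han-Kwan and T.~T.~Nguyen.
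Ill-posedness of the hydrostatic Euler and singular Vlasov equations.
{\it Arch. Ration. Mech. Anal.}, 221, 2016.

\bibitem[How63]{How63}
L.~N.~Howard.
Heat transport by turbulent convection.
{\it J. Fluid Mech.}, 17, 1963.

\bibitem[Kat84]{Kat84}
T.~Kato.
Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary.
In {\it Seminar on Nonlinear Partial Differential Equations}. Springer, 1984.

\bibitem[KZ07]{KZ07}
I.~Kukavica and M.~Ziane.
On the regularity of the primitive equations of the ocean.
{\it Nonlinearity}, 20, 2007.

\bibitem[LLL26]{LLL26}
Q.~Lin, R.~Liu, and K.~Lu.
Spectral gap for the stochastic primitive equations under degenerate Brownian forcing.
arXiv:2610.05814.

\bibitem[LTW92]{LTW92}
J.-L.~Lions, R.~Temam, and S.~Wang.
On the equations of the large-scale ocean.
{\it Nonlinearity}, 5, 1992.

\bibitem[Mal54]{Mal54}
W.~V.~R.~Malkus.
The heat transport and spectrum of thermal turbulence.
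{\it Proc. Roy. Soc. London Ser. A}, 225, 1954.

\bibitem[NE04]{NE04}
G.~N.~Nair and R.~J.~Evans.
Stabilizability of stochastic linear systems with finite feedback data rates.
{\it SIAM J. Control Optim.}, 43, 2004.

\bibitem[Ren09]{Ren09}
M.~Renardy.
Ill-posedness of the hydrostatic Euler and Navier--Stokes equations.
{\it Arch. Ration. Mech. Anal.}, 194, 2009.

\end{thebibliography}

\end{document}
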